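# Minimum-cost flows in random layered networks: The cavity formula and the low-volume singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cheapest way to send a given volume of flow through a random layered network with independent convex edge costs. Aldous used the cavity method to predict the limiting cost–volume curve and left its justification open. For arbitrary convex costs with capacities of finite mean, we show that the limit exists. We also show that his distributional equation has a nondegenerate solution unless a constant flow is optimal, and that every such solution without ties gives the correct answer. For the randomly obstructed network, which he proposed as a benchmark and in which ties do occur, we obtain an exact formula for the maximum flow. Finally, we disprove the predicted power law at small volume. For unit capacities, the cost per unit flow at volume $v$ exceeds its limit at $v=0$ by $(\chi+o(1))/\log^2v$, with an explicit constant $\chi$.

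## 1 Introduction

Fix an integer $d\ge2$. Let $\mathcal C$ be the set of lower semicontinuous convex functions $[0,\infty)\to(-\infty,\infty]$ that vanish at $0$. Let $\Phi$ be a random nonnegative element of $\mathcal C$, with capacity $K=\sup\{v:\Phi(v)<\infty\}$. We assume throughout that $\mathbb EK<\infty$.

**Definition 1** (Random layered network). Take layers $V_1,\dots,V_M$ of $N$ vertices each. Independently for each $j<M$, match $d$ outgoing half-edges at each vertex of $V_j$ uniformly at random with $d$ incoming half-edges at each vertex of $V_{j+1}$. Give each edge $e$ an independent copy $\Phi_e$ of $\Phi$. A flow of volume $v$ is a vector $f\ge0$ on the edges that is conserved in $V_2,\dots,V_{M-1}$ and sends $dNv$ units out of $V_1$. Set
$$\Psi_{M,N}(v)=\frac1{dN(M-1)}\min\Big\{\sum_e\Phi_e(f_e): f\text{ has volume }v\Big\}.$$

Aldous [2] introduced this model, with $d=2$, to study how the congestion curves of individual roads combine into that of a network. Two special cases receive separate attention there and here.

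- **Obstructed model.** Each edge has capacity $1$ with probability $p$ and capacity $0$ otherwise. One asks for the maximum volume.
- **Unit-capacity model.** Here $K=1$ and $\Phi(v)=Cv$ on $[0,1]$. As $v\to0$ this becomes first-passage percolation.

The network locally resembles the directed tree $\mathbb T$ with all in- and out-degrees equal to $d$. An *invariant flow* is a random flow on $\mathbb T$, conserved at every vertex and satisfying $0\le f_e\le K_e$, whose joint law with the i.i.d. costs is invariant under the automorphisms of $\mathbb T$. Taking extrema over invariant flows, define
$$\Psi(v)=\inf\{\mathbb E\Phi_e(f_e):\mathbb Ef_e=v\},\qquad F(\lambda)=\sup\mathbb E[\lambda f_e-\Phi_e(f_e)]\quad(\lambda\ge0).$$
Write $v^*=\sup\{v:\Psi(v)<\infty\}$. The function $\Psi$ is convex and nondecreasing, and $F$ is its Legendre transform. A flow attaining $F(\lambda)$ is called *$\lambda$-optimal*.

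The cavity prediction of [2] is as follows. One looks for a random $X\in\mathcal C$ such that, with $Y(v)=\Phi(v)-\lambda v+X(v)$ and $\Phi$ independent of $X$,
$$X\overset d=\widetilde X-\widetilde X(0),\qquad \widetilde X(v)=\min\Big\{\sum_{i=1}^{2d-1}Y_i(v_i):\ \sum_{i\le d}v_i-\sum_{i>d}v_i=v\Big\}.\tag{1}$$
The $Y_i$ are independent copies of $Y$. With independent copies $X^+,X^-$ of $X$, the flow on a typical edge should then minimize
$$J(v)=\Phi(v)-\lambda v+X^+(v)+X^-(v).\tag{2}$$
A solution is *nondegenerate* if, with positive probability, it is finite at some $v>0$.

In [2], equation (1) is solved numerically. The existence of the limit and the validity of the method are left unproved, and the obstructed model is proposed as a benchmark for rigorous work.

### 1.1 Main results

We begin with the existence of the limit.

**Theorem 1.** If $M,N\to\infty$ and $\log M=o(N)$, then $\Psi_{M,N}(v)\to\Psi(v)$ in probability for every $v\ne v^*$.

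The next theorem justifies the cavity method.

**Theorem 2** (Cavity formula). Let $\lambda\ge0$.

(a) If no constant flow is $\lambda$-optimal, then (1) has a nondegenerate solution.

(b) Take any nondegenerate solution of (1) for which (2) has an almost surely unique minimizer $f$. Then
$$\Psi(\mathbb Ef)=\mathbb E\Phi(f),\qquad F(\lambda)=\mathbb E[\lambda f-\Phi(f)].$$

Uniqueness in (b) is automatic if $\Phi$ is strictly convex on its domain. It is also automatic if $\Phi$ contains an independent term $Cv$ with $C$ nonatomic, since a convex function has only countably many linear pieces. The hypothesis of (a) holds for all $\lambda$ strictly between the endpoint slopes of $\Psi$, both in the unit-capacity model and whenever $\operatorname{ess\,inf}K=0$.

The obstructed model has ties, so it needs a rule for choosing among solutions. Take $d=2$ and $1/2<p<1$, and put
$$\rho=2-1/p,\qquad q(x,y)=x^2+2x(1-x)(1-y).$$
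A *profile* is a sequence $(x_t,y_t)_{t\in\mathbb Z}$ with
$$x_{t+1}=p\,q(x_t,y_t),\qquad y_{t-1}=p\,q(y_t,x_t),\tag{3}$$
such that $x_t$ is nonincreasing from $\rho$ to $0$ and $y_t$ is nondecreasing from $0$ to $\rho$.

**Theorem 3** (Obstructed model). Profiles exist, and
$$v^*(p)=\min_{\text{profiles}}\ \sum_{t\in\mathbb Z}x_t^2\,y_t(1-y_t).$$
Moreover, $v^*(\tfrac12+\epsilon)=16\epsilon^2+O(\epsilon^3)$ as $\epsilon\downarrow0$.

This confirms the exponent reported for this model in [2], though not the coefficient $0.76$ given there.

In the unit-capacity model, suppose that $\mathbb Ee^{sC}<\infty$ for some $s>0$ and that $\mathbb P\{C=\operatorname{ess\,inf}C\}<1/d$. Let $\Lambda(\theta)=\log(d\,\mathbb Ee^{-\theta C})$. Then $-\Lambda(\theta)/\theta$ attains its maximum $c_0$ over $\theta>0$ at a unique point $\theta_0$. Put
$$\chi=\tfrac{\pi^2}2\,\theta_0\Lambda''(\theta_0).$$

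**Theorem 4** (Unit-capacity model). As $v\downarrow0$,
$$\frac{\Psi(v)}v=c_0+\frac{\chi}{\big(\log\frac1v+O(\log\log\frac1v)\big)^2}.$$

For $d=2$ and standard exponential costs, $c_0\approx0.232$ and $\chi=\pi^2c_0(1-c_0)/2\approx0.879$. For this case, simulations in [2] led to the prediction that the volume available at unit cost $c_0+\epsilon$ has order $\epsilon^2$. Theorem 4 shows that it is $\exp(-(1+o(1))\sqrt{\chi/\epsilon})$, which is smaller than every power of $\epsilon$.

**Remark 1.** Theorem 1 needs some restriction on $M$. In the obstructed model, if $\log M\gg N$, some layer is blocked entirely with high probability. Forbidding parallel edges changes nothing, because each estimate in Section 3 involves a bounded number of layers.

**Remark 2.** The assumption $\mathbb EK<\infty$ covers four of the five examples in [2]. We do not treat the fifth, quadratic costs without capacities. We also do not claim that (1) has a unique solution; Theorem 2(b) does not require this.

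### 1.2 Proof techniques

For Theorem 2, we turn a solution of (1) into vertex prices that certify optimality. To construct a solution, we allow flow to be bought or discarded at a penalty $H$ and let $H\to\infty$. Verification on the infinite tree goes back to Aldous's solution of the assignment problem [1], and the penalty is analogous to Wästlund's relaxation of minimum matching [12]. An extremal choice among fixed points, as in Theorem 3, also occurs for maximum matchings [5].

The difficulty in Theorem 1 is that a local approximation to an invariant flow loses a little volume in every layer. These losses accumulate over $M$ layers. Local algorithms with an additive error proportional to the size of the graph, such as [7], therefore say nothing here. We reserve a small capacity on almost every usable edge and show that a cheap cut must then cross the flow within a bounded number of layers. Only the losses in those layers matter.

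The construction for Theorem 4 uses the second moment method on paths whose partial costs are confined to a strip, and then pays for joining the paths. Ding and Goswami [8] used this technique for a single light path in the complete graph, and Ding, Wu, Xu and Yang [9] used it for planted matchings. Both obtained behaviour of the form $\exp(-\Theta(\epsilon^{-1/2}))$. We weight the paths to obtain the exact constant, and we do the joining in the dual problem. The constant is that of Brunet and Derrida [6], established for killed branching random walks in [10]. Our trigonometric test functions follow [4, 6].

### 1.3 Organization

Section 2 proves Theorem 2 together with a duality formula used later. Sections 3, 4 and 5 prove Theorems 1, 3 and 4, respectively.

## 2 The cavity formula via vertex prices

For $Y\in\mathcal C$, write $Y^*(t)=\sup_{v\ge0}(tv-Y(v))$. For an edge $e=(u,w)$, write $\nabla h=h(w)-h(u)$. Let $\operatorname{div}g$ denote outflow minus inflow. For jointly invariant $g$ and $h$, with $g$ integrable and $h$ bounded, edge-transitivity gives
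$$\mathbb E[g_e\nabla h]=-\tfrac1d\,\mathbb E[h\operatorname{div}g].\tag{4}$$
In particular, $F(\lambda)\le\mathbb E\Phi_e^*(\lambda+\nabla h)$ for every bounded invariant $h$. (Take the flow and $h$ conditionally independent given the costs.) Call an edge *open* if $K_e>0$, and let $p=\mathbb P\{K>0\}$.

### 2.1 From messages to prices

For $H<\infty$, let $(1)_H$ be equation (1) with the constraint replaced by the penalty $H|\sum_{i\le d}v_i-\sum_{i>d}v_i-v|$. The case $H=\infty$ is (1) itself.

By Kolmogorov's extension theorem, a solution of $(1)_H$ gives an invariant *message family* $(\Phi_e,X_e^+,X_e^-)_e$; see [1, 3]. Put $Y_e^\pm(v)=\Phi_e(v)-\lambda v+X_e^\pm(v)$. For $e=(u,w)$, the message $X_e^+$ is computed by the recursion from the functions $Y^+$ of the $d$ edges leaving $w$ and the functions $Y^-$ of the other edges entering $w$. The message $X_e^-$ is computed symmetrically at $u$. The messages arriving at a finite subtree are independent of one another and of the costs in that subtree. Let $J_e$ be the function (2) at $e$. Lemmas 1 and 2 also allow $X^+$ and $X^-$ to have different laws.

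When $H<\infty$, call every vertex and edge *active*. When $H=\infty$, call a vertex or edge active if it lies on a bi-infinite directed open path. Every flow vanishes on inactive edges.

**Lemma 1.** Consider a message family, nondegenerate if $H=\infty$. There is an invariant real function $h$ with $|h|\le H$ such that, for every active edge $e=(u,w)$ and every minimizer $f_e$ of $J_e$,
$$\Phi_e^*(\lambda+\nabla h)=(\lambda+\nabla h)f_e-\Phi_e(f_e),\tag{5}$$
$$-h(w)\in\partial X_e^+(f_e),\qquad h(u)\in\partial X_e^-(f_e).\tag{6}$$
If the minimizers are unique, then $h\operatorname{div}f=H|\operatorname{div}f|$ when $H<\infty$, and $\operatorname{div}f=0$ when $H=\infty$.

*Proof.* For real $t$ with $|t|\le H$, set
$$U_w(t)=\sum_{e\text{ leaving }w}(Y_e^+)^*(-t)+\sum_{e\text{ entering }w}(Y_e^-)^*(t).$$
This function is finite and convex. Let $h(w)$ be its smallest minimizer if $w$ is active, and let $h(w)=0$ otherwise.

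We must check that the minimizer exists when $H=\infty$. The probability $x$ that $Y_e^+$ is finite at some positive volume satisfies
$$x=p\big(1-(1-x)^d\big).\tag{7}$$
Since $x>0$, it equals the probability that $e$ begins an infinite open path. The first event implies the second, so they agree almost surely. The same holds for $Y_e^-$ and backward paths. Hence $U_w(t)\to\infty$ as $|t|\to\infty$ at every active vertex.

Let $U_{w\setminus e}$ be $U_w$ without the term of $e$. Edge volumes range over compact intervals, so the minimax theorem applies throughout this proof. Up to additive constants, it gives
$$X_e^+(v)=\sup_{|t|\le H}\{-tv-U_{w\setminus e}(t)\},\qquad X_e^-(v)=\sup_{|s|\le H}\{sv-U_{u\setminus e}(s)\}.\tag{8}$$
Consider
$$\mathcal L(v;s,t)=(\lambda+t-s)v-\Phi_e(v)+U_{u\setminus e}(s)+U_{w\setminus e}(t).$$
Its infimum over $(s,t)$ is $-J_e(v)$ up to a constant. Its supremum over $v$ is
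$$P(s,t)=U_{u\setminus e}(s)+\Phi_e^*(\lambda+t-s)+U_{w\setminus e}(t).$$
By (8), the two partial infima of $P$ are $U_u$ and $U_w$ up to constants. So for an active edge, the minimizers of $P$ form a nonempty compact set. This set is closed under coordinatewise minima, because convexity of $\Phi_e^*$ makes $P$ submodular. Its least element is therefore $(h(u),h(w))$. Thus $(f_e;h(u),h(w))$ is a saddle point of $\mathcal L$, which gives (5) and (6).

Finally, minimize the sum of the $2d$ functions $Y$ at $w$ plus the penalty for imbalance. Minimizing over all coordinates but $v_e$ leaves $J_e(v_e)$ plus a constant. If the minimizers $f_e$ are unique, they therefore solve this problem. When $H=\infty$ this means that they balance. When $H<\infty$, the dual problem is to minimize $U_w$, and complementary slackness gives the last claim. ∎

### 2.2 Optimality

**Lemma 2.** For a nondegenerate family with $H=\infty$,
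$$F(\lambda)\le\mathcal D:=\mathbb E[\Phi_e^*(\lambda+\nabla h);\ e\text{ active}].$$
If a jointly invariant flow $f$ minimizes every $J_e$, then $f$ is $\lambda$-optimal and $F(\lambda)=\mathcal D$.

*Proof.* Let $g$ be a jointly invariant flow. Apply (4) to $h$ truncated to $[-n,n]$. The truncated gradients have the sign of $\nabla h$ and increase to it in absolute value. By monotone convergence,
$$\mathbb E[g_e(\nabla h)_+]=\mathbb E[g_e(\nabla h)_-].$$
If $\mathcal D$ and the cost of $g$ are finite, the left side is finite by Fenchel's inequality. Then $\mathbb E[g_e\nabla h]=0$, and so $\mathbb E[\lambda g_e-\Phi_e(g_e)]\le\mathcal D$.

For $g=f$, (5) gives $f_e\nabla h\ge-\lambda K_e$, so the right side is finite. Again $\mathbb E[f_e\nabla h]=0$. Taking expectations in (5) gives $\mathcal D=\mathbb E[\lambda f_e-\Phi_e(f_e)]$. ∎

Lemmas 1 and 2 prove Theorem 2(b).

### 2.3 Existence of a solution

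The next lemma contains Theorem 2(a).

**Lemma 3.** For every $\lambda\ge0$,
$$F(\lambda)=\inf_h\mathbb E\Phi_e^*(\lambda+\nabla h),\tag{9}$$
where $h$ ranges over bounded equivariant functions of the costs. There is also a $\lambda$-optimal flow that either is constant or minimizes every $J_e$ in the message family of a nondegenerate solution of (1).

*Proof.* **Step 1: finite penalty.** Fix $H<\infty$. Add $\tau_ev/H$ to each cost, with $\tau_e$ independent and uniform on $[0,1]$. The $H$-Lipschitz members of $\mathcal C$ form a compact set under locally uniform convergence. The recursion $(1)_H$ acts continuously on laws on this set, so it has a solution by the Schauder–Tychonoff theorem.

The perturbation makes the minimizers $f^H_e$ unique, and it changes $\Phi_e^*$ by at most $K_e/H$. Lemma 1 and (4) give
$$F(\lambda)\le\mathbb E\Phi_e^*(\lambda+\nabla h^H)\le\mathbb E[\lambda f_e^H-\Phi_e(f_e^H)]-\frac Hd\,\mathbb E|\operatorname{div}f^H|+\frac{\mathbb EK}H.\tag{10}$$
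In particular, $\mathbb E|\operatorname{div}f^H|=O(1/H)$.

Identify a convex function with its derivative, taken to be $+\infty$ beyond its domain. Nondecreasing functions $(0,\infty)\to[-\infty,\infty]$ form a compact space under almost everywhere convergence. Along a subsequence $H\to\infty$, the costs, capacities, message derivatives and $f^H$ therefore converge jointly in law. By Skorokhod's representation we may assume almost sure convergence.

The limit $f$ is an invariant flow. It is $\lambda$-optimal by (10), the bound $f^H_e\le K_e$ and Fatou's lemma. The second expression in (10) consequently tends to $F(\lambda)$. Conditioning $h^H$ on the costs and using Jensen's inequality proves (9).

**Step 2: the limiting recursion.** For a nondecreasing function $X'$, put $n_X(t)=\operatorname{Leb}\{v>0:X'(v)<-t\}$. By (8), the recursion $(1)_H$ gives
$$n_X(t)=\Big(\sum_{i\le d}n_{Y_i}(t)-\sum_{i>d}n_{Y_i}(-t)\Big)_+\quad\text{for a.e. }|t|<H.\tag{11}$$
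Generalized inverses of monotone functions converge almost everywhere along with the functions. So the limit satisfies (11) for a.e. real $t$, with $Y'=\Phi'-\lambda+X'$ on $(0,K)$ and $Y'=+\infty$ beyond $K$. To obtain a solution of (1), it remains to show that the negative part of $X'$ is integrable.

Let $A=n_X(+\infty)$ be the length of the interval on which $X'=-\infty$. Put $\alpha=n_Y(+\infty)=\min(A,K)$ and $\delta=n_Y(-\infty)$. By (11),
$$A=\Big(\sum_{i\le d}\alpha_i-\sum_{i>d}\delta_i\Big)_+.\tag{12}$$

**Step 3: either $A=0$ or $f$ is constant.** We may assume $p>0$. For finite $H$, (6) gives
$$\nabla h^H\ge-(X_e^+)'(v)-(X_e^-)'(v)\qquad\text{for a.e. }v>K_e.$$
On the event $\min(A_e^+,A_e^-)>K_e>0$, it follows that $\Phi_e^*(\lambda+\nabla h^H)\to\infty$. By (10) and Fatou's lemma, this event is null. Since $A_e^+$, $A_e^-$ and $K_e$ are independent, $a:=\operatorname{ess\,sup}A$ is finite and $\alpha=A\mathbf 1\{K>0\}$.

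Suppose $a>0$. Taking essential suprema in (12) gives $\operatorname{ess\,inf}\delta=a$. Hence $K>0$ almost surely, and
$$a-A=\min\Big\{a,\ \sum_{i\le d}(a-A_i)+\sum_{i>d}(\delta_i-a)\Big\},$$
where all summands are nonnegative. By iteration, $a-A$ stochastically dominates the minimum of $a$ and a sum of $d^n$ independent copies of itself. If $a-A$ were not almost surely zero, this would force $A=0$, contradicting $a>0$. So $A=\delta=a$ almost surely. The derivatives of $J_e$ then tend to $-\infty$ below $a$ and to $+\infty$ above $a$. Thus $f\equiv a$.

**Step 4: the case $A=0$.** If $\delta=0$ almost surely, the same reasoning gives $f\equiv0$. Otherwise $x=\mathbb P\{\delta>0\}$ is the positive solution of (7). Strict concavity gives $dp(1-x)^{d-1}<1$.

Let $r=\mathbb P\{\int_0^\infty n_X=\infty\}$. By (11) and $A=0$, divergence of this integral requires $\delta_i=0$ for all $i>d$. It also requires some $i\le d$ to be open with a divergent integral of its own. Hence $r\le dp(1-x)^{d-1}r$, and $r=0$.

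Therefore $X(v)=\int_0^vX'$ belongs to $\mathcal C$ and is a nondegenerate solution of (1). In the limit, $J_e'\le0$ a.e. below $f_e$ and $J_e'\ge0$ a.e. above $f_e$. So $f_e$ minimizes $J_e$. ∎

## 3 Convergence via localization of cuts

We use a standard concentration estimate. Consider the average over one layer of a bounded function of the radius-$r$ neighbourhood, costs included. It lies within any fixed tolerance of its expectation on $\mathbb T$ with probability $1-e^{-\Omega(N)}$. This follows from the bounded differences inequality, since changing one cost or switching two edges alters $O(1)$ terms. As $\log M=o(N)$, the estimate holds for all layers at once with high probability. By truncation, averages of integrable local functions over the whole network converge in probability. To define neighbourhoods near the boundary, we attach independent auxiliary layers at both ends.

### 3.1 Lower bounding the cost

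Take $h$ nearly optimal in (9). Since $\Phi_e^*$ is $K_e$-Lipschitz, martingale convergence lets us assume that $h$ depends on a neighbourhood of bounded radius. Apply this rule in the finite network, setting $h=0$ on $V_1\cup V_M$ and wherever the neighbourhood is not a tree.

Every flow of volume $v$ has $\sum_ef_e\nabla h=0$. Hence
$$\sum_e\Phi_e(f_e)\ge\lambda v\,dN(M-1)-\sum_e\Phi_e^*(\lambda+\nabla h).$$
It follows that $\Psi_{M,N}(v)\ge\lambda v-F(\lambda)-o_{\mathbb P}(1)$. The supremum of $\lambda v-F(\lambda)$ over $\lambda\ge0$ is $\Psi(v)$ for $v<v^*$ and is infinite for $v>v^*$.

### 3.2 Growth of reachable sets

For the upper bound we may assume $v^*>0$. Then infinite open paths exist, so $dp>1$. Let $B_j^k$ be the set of vertices in $V_j$ at which an open path of length $k$ ends.

**Lemma 4.** For every $\delta\in(0,1)$ there are $k,W$ and $\gamma>0$ such that the following holds with high probability. Take any $s\le M-W$, any $A\subseteq V_s$ and any set $Z$ of at most $\gamma N$ edges. Let $A_t\subseteq V_{s+t}$ be the set reachable from $A$ by open paths avoiding $Z$. If $|A_t|\ge\delta N$ for all $0\le t\le W$, then
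$$|B^k_{s+t}\setminus A_t|\le\delta N\quad\text{for some }t\le W.$$

*Proof.* Let $\Gamma(a)=1-(1-pa)^d$. Its iterates from any positive point converge to its positive fixed point $\zeta$. Choose $k$ and then $\gamma$ so that $\Gamma^k(1)<\zeta+\delta/3$, and so that $k$ iterations of $(\Gamma-2\gamma)_+$ take $\delta$ above $\zeta-\delta/3$. With high probability, $|B_j^k|\le(\zeta+2\delta/3)N$ for all $j$.

Fix $s$, $A$ and $Z$, specifying $Z$ by outgoing half-edges. Expose the layers in order. Given the past, at least $(\Gamma(|A_t|/N)-\gamma)N$ vertices receive an open edge from $A_t$, except with probability $e^{-cN}$. Here $c>0$ does not depend on $W$. Removing $Z$ loses at most $\gamma N$ of these vertices.

Take $W=km$ and divide the steps into $m$ blocks of length $k$. The probability that every block contains an exceptional step is at most $(ke^{-cN})^m$. There are at most $2^N(edW/\gamma)^{\gamma N}$ relevant choices of $(A,Z)$. For large $m$, a union bound shows that for every $s,A,Z$ some block has no exceptional step. At the end of that block, $|A_t|\ge(\zeta-\delta/3)N$ and $A_t\subseteq B^k_{s+t}$. ∎

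### 3.3 Upper bounding the cost

Fix $0<v<v'<v^*$ and $\epsilon\in(0,\frac12)$ with $(1-\epsilon)(v'-10\epsilon)>v$. Choose constants in the following order.

1. Take $R\ge1$ with $\mathbb E(K-R)_+\le\epsilon$. Apply Lemma 4 with $\delta=\epsilon/R$ to obtain $k,W,\gamma$.
2. Call an edge *wide* if $\Phi_e(\kappa)\le1$. Take $\kappa>0$ so small that an edge is open but not wide with probability at most $\gamma/(4dW)$.
3. Put $\beta=\min\{\epsilon\kappa\gamma/2,\epsilon\}$ and $T=W(dv/\beta+3)$.

Let $f$ be an invariant flow of mean $v'$ and cost at most $\Psi(v')+\epsilon$. Let $g_e$ be the conditional expectation of $f_e$ given the costs within distance $r>k$, truncated at a large constant. Jensen's inequality and monotonicity of $\Phi_e$ give $\mathbb E\Phi_e(g_e)\le\Psi(v')+\epsilon$. By martingale convergence, we can make $\mathbb E|\operatorname{div}g|$ and $v'-\mathbb Eg_e$ as small as we wish.

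Apply this rule in the finite network, with $g_e=0$ where the neighbourhood is not a tree. If $g_e>0$, then $e$ is open and its tail lies in the set $B^k_j$ of its layer. For a vertex set $S$, let $dN\mu_j(S)$ be the total of $g$ over the edges with tail in $S\cap V_j$. With high probability, for every $j$,
$$\mu_j(V_j)\ge v'-\epsilon,\qquad\sum_{w\in V_j}|\operatorname{div}g(w)|\le\frac{\epsilon dN}T,\qquad \mu_j(S)\le3\epsilon\ \text{ if }|S\cap V_j|\le\delta N.\tag{13}$$
The last bound uses $g_e\le R+(g_e-R)_+$ and $g_e\le K_e$. Also, every window of $W$ steps contains at most $\gamma N/2$ edges that are open but not wide.

Give each edge the capacity
$$b_e=(1-\epsilon)g_e+\epsilon\kappa\mathbf 1\{e\text{ wide}\}.$$
By convexity, a volume at most $b_e$ costs at most $\Phi_e(g_e)+\epsilon$. We claim that these capacities support a flow of volume $v$. This gives $\Psi_{M,N}(v)\le\Psi(v')+2\epsilon+o_{\mathbb P}(1)$, and Theorem 1 follows on letting $\epsilon\downarrow0$ and $v'\downarrow v$.

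Suppose the claim fails. By the max-flow min-cut theorem, some $S\supseteq V_1$ disjoint from $V_M$ has outgoing capacity less than $dNv$. Call layer $j$ *high* if $\mu_j(S)\ge v'-4\epsilon$ and *low* if $\mu_j(S)\le5\epsilon$. Layer $1$ is high and layer $M$ is low. Let $j$ be the first low layer and $i$ the last high layer before it.

We show that the cut has capacity at least $\beta N$ in every window $[s,s+W]\subset(i,j)$. If not, the set $Z$ of open cut edges in the window has size at most $\gamma N$ and total $g$-mass at most $\epsilon dN$. Define $A_t$ as in Lemma 4, starting from $A=S\cap V_s$. Then $A_t\subseteq S$, and every edge with $g_e>0$ from $A_t$ to the complement of $A_{t+1}$ belongs to $Z$. By (13),
$$\mu_{s+t}(A_t)\ge5\epsilon-\epsilon-\epsilon W/T>3\epsilon.$$
Thus $|A_t|>\delta N$ throughout the window. Lemma 4 and (13) now produce a high layer in the window, contrary to the choice of $i$.

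Since the whole cut has capacity less than $dNv$, we conclude that $j-i\le T$. Between layers $i$ and $j$, the quantity $\mu(S)$ drops by at least $v'-9\epsilon$. By (13), at most $\epsilon$ of this drop is due to divergence. The cut therefore has capacity at least $(1-\epsilon)(v'-10\epsilon)dN>dNv$. This contradiction proves Theorem 1. ∎

## 4 Obstructed model

Take $d=2$, $\lambda=1$ and $\Phi=0$ on $[0,K]$, so that $F(1)=v^*$.

### 4.1 The variational formula

By (11), the recursion preserves linearity of the messages on $[0,1]$. We may therefore carry out the proof of Lemma 3 within this class. On $[0,1]$, write $Y_e^+(v)=-\mathsf b_ev$ and $Y_e^-(v)=\mathsf a_ev$. Call $\mathsf b_e$ the *bid* and $\mathsf a_e$ the *ask* of $e$. An obstructed edge has bid $-\infty$ and ask $+\infty$. Let
$$x(t)=\mathbb P\{\mathsf b_e>t\},\qquad y(t)=\mathbb P\{\mathsf a_e\le t\}.$$

We first check that Lemma 3 produces a nondegenerate solution. A positive constant flow is infeasible, so only the case $\delta=0$ in Step 4 must be excluded. For finite $H\ge2$, the perturbed profit on an open edge is at least $1/2$. By (11),
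$$x(t+\tfrac12)\ge p\,q(x(t),y(t))\quad(|t|<H),\qquad x(t)=p\quad(t<-H+\tfrac12).$$
Thus $x(0)>0$. Since $x$ is nonincreasing and $q(x,y)\ge2x(1-x-y)$, we get $x(0)+y(0)\ge1-1/(2p)$, uniformly in $H$. The limit is therefore nondegenerate.

Now consider any nondegenerate family of such messages with $H=\infty$. For $e=(u,w)$ and $z\in\{u,w\}$, let $D_z(t)$ be the number of bids above $t$ on edges leaving $z$, minus the number of asks at most $t$ on edges entering $z$. The edge $e$ is omitted from both counts. If $e$ is open, (11) and right-continuity give
$$\mathsf b_e>t+1\iff D_w(t)\ge1,\qquad \mathsf a_e\le t\iff D_u(t+1)\le-1.\tag{14}$$
Taking probabilities shows that $(x(s+n),y(s+n))_{n\in\mathbb Z}$ satisfies (3) for every $s$. The limiting value $\rho$ comes from (7), so this sequence is a profile.

At an active vertex, $h\le t$ holds exactly when the incoming asks at most $t$ are at least as numerous as the outgoing bids above $t$. Combining this with (14), we see that
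$$\{e\text{ active},\ h(u)\le t+1,\ h(w)>t\}=\{e\text{ open},\ D_u(t+1)\le-1,\ D_w(t)\ge2\}.$$
The event on the right has probability $y(t)\,x(t)^2(1-y(t))$. Integrating over $t$ evaluates the bound in Lemma 2:
$$\mathcal D=\mathbb E[(1+\nabla h)_+;\ e\text{ active}]=\int_{\mathbb R}x(t)^2y(t)(1-y(t))\,dt.\tag{15}$$

Conversely, every profile defines laws of bids and asks by $x(t)=x_{\lfloor t\rfloor}$ and $y(t)=y_{\lfloor t\rfloor}$. By (3), these laws are preserved by the recursion (14), so they give a nondegenerate message family. Lemma 2 and (15) show that every profile has sum at least $v^*$.

For the family from Lemma 3, Lemma 2 gives $\mathcal D=v^*$. The integral (15) is an average of profile sums over $s\in[0,1)$, so almost every one of these sums equals $v^*$. This proves the formula in Theorem 3.

### 4.2 Expansion near the threshold

Fix any profile. Put
$$\Delta x_t=x_t-x_{t+1},\qquad\Delta y_t=y_t-y_{t-1},\qquad u_t=x_t+y_t-\rho-2x_ty_t.$$
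Equation (3) becomes
$$\Delta x_t=px_t(u_t+y_t),\qquad \Delta y_t=py_t(u_t+x_t).\tag{16}$$
Both increments are $O(\rho^2)$. Let $z_t=x_t+y_{t-1}-\rho$. Then
$$z_{t+1}-z_t=p(y_t-x_t)u_t,\qquad z_t-u_t=O(\rho^2),\qquad z_{t+1}-u_t=O(\rho^2).$$
While $x_t\ge y_t$, the value $z_{t+1}$ is a convex combination of $z_t$ and $z_t-u_t$. Afterwards, $z_t$ is a convex combination of $z_{t+1}$ and $z_{t+1}-u_t$. Since $z_t\to0$ at both ends, $u_t=O(\rho^2)$ uniformly in $t$.

For small $\rho$, (16) now gives $x_t\Delta y_t+y_t\Delta x_t\ge p\rho\,x_ty_t/2$. The left side sums to at most $2\rho^2$, so $\sum_tx_ty_t=O(\rho)$. Using (16) once more,
$$p\sum_tx_t^2y_t=\sum_tx_t\Delta y_t+O(\rho^3)=\sum_t(\rho-y_t)\Delta y_t+O(\rho^3)=\frac{\rho^2}2+O(\rho^3).$$
At $p=\frac12+\epsilon$ we have $\rho=4\epsilon+O(\epsilon^2)$. This completes the proof of Theorem 3. ∎

## 5 Unit-capacity model

We prove that, as $\epsilon\downarrow0$,
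$$\log F(c_0+\epsilon)=-\sqrt{\chi/\epsilon}+O(\log(1/\epsilon)).\tag{17}$$

*Proof of Theorem 4, assuming (17).* We always have $\Psi(v)/v\ge\lambda-F(\lambda)/v$. Conversely, a $\lambda$-optimal flow has volume at least $F(\lambda)/\lambda$ and unit cost at most $\lambda$. Since $\Psi(v)/v$ is nondecreasing, $\Psi(v)/v\le\lambda$ whenever $v\le F(\lambda)/\lambda$. Apply these two bounds with $\lambda=c_0+\epsilon$ and $\sqrt{\chi/\epsilon}=\log\frac1v\pm b\log\log\frac1v$, for a large constant $b$. ∎

Near $\theta_0$, the analytic function $-\Lambda(z)/z$ equals
$$c_0-\frac{\Lambda''(\theta_0)}{2\theta_0}(z-\theta_0)^2+O(|z-\theta_0|^3).$$
For $c$ slightly above $c_0$, it therefore takes the value $c$ at a point
$$z=\theta+i\omega=\theta_0+i\sqrt{2\theta_0(c-c_0)/\Lambda''(\theta_0)}+O(c-c_0).$$
Put
$$L=\frac{\pi\theta}\omega=\sqrt{\frac\chi{c-c_0}}+O(1),\qquad \xi=c-C,\qquad\mathcal T\phi(s)=d\,\mathbb E[e^{\theta\xi}\phi(s+\xi)].$$
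Since $d\,\mathbb Ee^{z\xi}=1$, the operator $\mathcal T$ fixes $\cos\omega s$ and $\sin\omega s$. Along a directed path, $S_j$ denotes the sum of the first $j$ values of $\xi$.

### 5.1 Upper bound on the profit

Take $c=\lambda=c_0+\epsilon$, and set $A=8\theta^{-1}\log(1/\omega)$ and $B=\pi/\omega-2A$. Call a path *admissible* if all its partial sums lie in $[0,B]$. Let $-h(w)$ be the supremum of the final sum over admissible paths ending at $w$, including the empty path.

Then $\xi_e+\nabla h\le0$ unless appending $e$ to some admissible path takes the sum above $B$. In all cases $\xi_e+\nabla h\le B+\lambda$. Let $\mathcal E_k$ be the event that $S$ first leaves $[0,B]$ at step $k$ and does so upwards. By (9) and a union bound,
$$F(\lambda)\le(B+\lambda)\sum_{k\ge1}d^{k-1}\mathbb P(\mathcal E_k).\tag{18}$$

Set $\phi(s)=\sin(\omega(s+A))-\omega$. For small $\epsilon$, we have $\phi\ge\omega$ on $[-A/2,B+\lambda]$ and $\phi\ge-2$ everywhere. Moreover,
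$$\mathcal T1-1=d\,\mathbb E[e^{\theta\xi}(1-\cos\omega\xi)]=\Omega(\omega^2).$$
Since $e^{-\theta A/2}=\omega^4$, it follows that on $[0,B]$,
$$\mathcal T(\phi\mathbf 1_{[0,\infty)})\le\phi-\omega(\mathcal T1-1)+2de^{-\theta A/2}\le\phi.$$
Iterating this inequality gives $\sum_kd^k\,\mathbb E[e^{\theta S_k}\phi(S_k);\mathcal E_k]\le\phi(0)\le1$. Hence the right side of (18) is at most $(B+\lambda)e^{-\theta B}/\omega=e^{-L}\epsilon^{-O(1)}$.

### 5.2 Path construction

For the lower bound on $F(c_0+\epsilon)$, take $c=c_0+\epsilon-\epsilon^{3/2}$ and $\ell=\lceil\epsilon^{-3}\rceil$. We still have $L=\sqrt{\chi/\epsilon}+O(1)$.

**Lemma 5.** There is an equivariant function $g$ of the costs, with $0\le g_e\le1$, whose mean $m=\mathbb Eg_e$ satisfies
$$m\ge e^{-L}\epsilon^{O(1)},\qquad\mathbb E[g_eC_e]\le\big(c+O(L/\ell)\big)m,\qquad\mathbb E|\operatorname{div}g|\le2dm/\ell.$$

*Proof.* Let $I=(-\frac\pi{2\omega},\frac\pi{2\omega})$ and $\phi(s)=\cos(\omega s)\mathbf 1_I(s)$. On $I$ we have
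$$\mathcal T\phi\ge\phi-de^{-L},\qquad\mathcal T\phi\ge c_1\omega\tag{19}$$
for a constant $c_1>0$. The first bound holds because $\phi(s)\ge\cos\omega s$ for $|s|\le\frac{3\pi}{2\omega}$ and $\xi\le c$. The second holds because $\xi$ has probability bounded away from zero of lying in each of two fixed compact intervals, one positive and one negative.

For a path $P$ of length $\ell$, define
$$w(P)=\prod_{j=1}^\ell\frac{d\,e^{\theta\xi_j}\phi(S_j)}{\mathcal T\phi(S_{j-1})},$$
with $w(P)=0$ if the sums leave $I$. This is the density, relative to i.i.d. costs, of a Markov chain confined to $I$. By (19), the conditional density of any $k$ consecutive costs given the earlier ones is at most
$$d^ke^L\,\frac{\big(1+de^{-L}/(c_1\omega)\big)^\ell}{c_1\omega}\le d^kQ,\qquad Q:=\frac{2e^L}{c_1\omega}.$$
Their marginal density obeys the same bound. Two paths in $\mathbb T$ intersect in a subpath. So $\mathbb E[w(P)w(P')]\le d^kQ$ whenever $P$ and $P'$ share exactly $k$ edges.

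Put $a=1/(2d\ell^3Q)$, and send $a\,w(P)/(\ell d^{\ell-1})$ units along every path $P$ of length $\ell$. Each edge lies on $\ell d^{\ell-1}$ such paths, so the resulting load $\tilde g_e$ has mean $a$. Two uniformly chosen paths through $e$ share exactly $k$ edges with probability at most $kd^{1-k}$. Therefore $\mathbb E\tilde g_e^2\le a^2d\ell^2Q$.

Discard every path containing an edge with $\tilde g_e>1$, and let $g$ be the remaining load. The automorphisms of $\mathbb T$ act transitively on directed paths of length $\ell$, so the mean load lost is at most
$$a\sum_{e\in P}\mathbb E[w(P)\tilde g_e]=\ell\,\mathbb E\tilde g_e^2\le a/2.$$
Thus $m\ge a/2$. Every path used has cost at most $c\ell+\pi/\omega$, which gives the second bound. Divergence arises only at the two ends of a path, which gives the third. ∎

### 5.3 The cost of joining the paths

In the dual problem (9), the price of the loose ends is $\mathbb E[h\operatorname{div}g]/d$. We bound it by showing that any good choice of $h$ has light tails.

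We use the following result of Lyons and Nazarov [11]. On the mean-zero functions of a Bernoulli shift of a finitely generated group, the averaging operator over a symmetric generating set has norm at most the spectral radius of the corresponding simple random walk. The tree $\mathbb T$ is the Cayley digraph of the free group of rank $d$, whose spectral radius is $\sqrt{2d-1}/d$. Hence every vertex set $S$ that is an equivariant function of the costs and has density at most $1/2$ satisfies
$$\mathbb P\{u\notin S,\,w\in S\}=\mathbb P\{u\in S,\,w\notin S\}\ge\eta\,\mathbb P\{w\in S\},\qquad\eta=\tfrac12\Big(1-\tfrac{\sqrt{2d-1}}d\Big)>0.\tag{20}$$

**Lemma 6.** Let $h$ be a bounded equivariant function of the costs with median $0$. Put $\Delta=\mathbb E(\lambda-C_e+\nabla h)_+$. For every $R>0$ and every integer $k\ge0$,
$$\mathbb E(|h|-kR)_+\le\frac2\eta\Big(\Delta+\mathbb E(C-R)_++R(1+\eta)^{-k}\Big).$$

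*Proof.* Put $G(s)=\mathbb E(h-s)_+$ and $\Delta'=\mathbb E(\nabla h-R)_+\le\Delta+\mathbb E(C-R)_+$. For $t\ge0$, (20) gives
$$\eta\,\mathbb P\{h>t\}\le\mathbb P\{t-R<h(u)\le t\}+\mathbb P\{h(u)+R\le t<h(w)\}.$$
Integrating over $t\ge s$ yields $\eta G(s)\le G(s-R)-G(s)+\Delta'$ for $s\ge0$. At $s=0$ this gives $\eta G(0)\le R+\Delta'$. By induction, $\eta G(kR)\le\Delta'+R(1+\eta)^{-k}$. The lower tail is treated in the same way, with the edges reversed. ∎

Now let $\lambda=c_0+\epsilon$ and take any $h$ in (9), shifted to have median $0$. Since $C$ has an exponential moment, we can choose $R$ and $k$ of order $L$ so that
$$\mathbb E(|h|-kR)_+\le2\Delta/\eta+e^{-3L}.$$
Let $g$ be given by Lemma 5, and note that $|\operatorname{div}g|\le d$. By (4),
$$\Delta\ge\mathbb E[g_e(\lambda-C_e)]-\tfrac1d\,\mathbb E[h\operatorname{div}g]\ge m\big(\epsilon^{3/2}-O(L^2/\ell)\big)-\frac{2\Delta}\eta-e^{-3L}.$$
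Since $L^2/\ell=O(\epsilon^2)$, we obtain $\Delta\ge e^{-L}\epsilon^{O(1)}$, uniformly in $h$. Together with (9) and Section 5.1, this proves (17). ∎
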